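\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setenumerate[0]{label=\textnormal{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\ut}{\tilde{u}}
\newcommand{\calG}{\mathcal{G}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[A short construction of Hunter profiles]{A short construction of Hunter implosion profiles for the gravitational Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sandine's theorem \cite{sandine} that the isothermal Euler-Poisson system has infinitely many analytic self-similar implosion profiles of the type computed by Hunter \cite{hunter}. At a fixed radius, the solutions which are regular at the origin trace out a spiral, and the solutions which are regular at the sonic point trace out an arc through the center of that spiral. Each half-turn of the spiral therefore yields a profile. Bizo\'n, Maison and Wasserman \cite{bmw} used this mechanism for semilinear wave equations. We implement it with one local existence lemma, one Lyapunov function and one angle, and we need no asymptotic expansions.
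\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider an isothermal gas in $\R^3$ with density $\rho>0$ and velocity $u$, moving under its own pressure and gravity. In units where the sound speed is $1$ and the gravitational constant is $(2\pi)^{-1}$, its motion is governed by the Euler-Poisson system
\begin{equation}
\begin{cases}
\p_t\rho+\div(\rho u)=0\\
\p_t u+u\cdot\nabla u+\nabla\log\rho+2\nabla\Delta^{-1}\rho=0
\end{cases}.
\label{eulerpoisson}
\end{equation}
The rescaling $(\rho,u)\mapsto(\lambda^{-2}\rho,u)(t/\lambda,x/\lambda)$ maps solutions to solutions. We are interested in smooth radial solutions on $t<0$ which are invariant under it. Their central density becomes infinite at $t=0$.

Subsection \ref{statementsec} contains the profile equations, the theorem and its history. Subsection \ref{wavesec} describes the work on wave equations from which our strategy is taken, and Subsection \ref{outlinesec} outlines the proof.

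\subsection{The profile equations and the main theorem}
\label{statementsec}
A radial, scale-invariant solution has the form
\[
\rho=\frac{1}{t^2}\rt(y),\qquad u=\ut(y)\frac{x}{|x|},\qquad y=\frac{|x|}{-t}.
\]
The continuity equation becomes $(y^2\rt(\ut+y))'=y^2\rt$. Integrating it from the origin expresses the gravitational term as $2\rt(\ut+y)$, so that \eqref{eulerpoisson} reduces to the ODEs
\begin{equation}
\begin{pmatrix}\ut+y&\rt\\ \rt^{-1}&\ut+y\end{pmatrix}
\begin{pmatrix}\rt'\\ \ut'\end{pmatrix}
+2\rt(\ut+y)\begin{pmatrix}y^{-1}\\1\end{pmatrix}=0.
\label{profile}
\end{equation}
Regularity at the origin requires
\begin{equation}
\ut(0)=0,\qquad \ut'(0)=-\frac23.
\label{origin}
\end{equation}
The matrix in \eqref{profile} fails to be invertible at the \emph{sonic points}, where $(\ut+y)^2=1$. A solution has a \emph{Hunter expansion} at a sonic point $y_*$ if
\begin{equation}
\rt(y_*)=\frac1{y_*},\qquad \rt'(y_*)=\frac1{y_*}-\frac3{y_*^2},\qquad
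\ut(y_*)=1-y_*,\qquad \ut'(y_*)=\frac1{y_*}-1.
\label{hunterexp}
\end{equation}
An example with $y_*=1$ is the \emph{far-field solution} $(\rt,\ut)=(y^{-2},0)$, which is singular at the origin.

Larson \cite{larson} and Penston \cite{penston} computed a regular, decaying solution of \eqref{profile} with a different sonic expansion. Its existence was proved by Guo-Had\v{z}i\'c-Jang \cite{ghj}, and its radial stability by the same authors with Schrecker \cite{ghjs}. Hunter \cite{hunter} computed a further sequence of solutions, which satisfy \eqref{hunterexp} and oscillate about the far-field solution (see also Maeda-Harada \cite{maedaharada}). Sandine \cite[Theorem 1.1]{sandine} constructed such solutions rigorously when the number of oscillations is large. The purpose of this paper is to give a simpler proof of that result, which reads as follows.

\begin{thm}
\label{mainthm}
There is an integer $N$ such that, for every integer $k\geq N$, the system \eqref{profile} has a real analytic solution $(\rt_k,\ut_k)$ on $[0,\infty)$ with the following properties.
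\begin{enumerate}
\item The density $\rt_k$ is positive, and \eqref{origin} holds.
\item The equation $\rt_k(y)=y^{-2}$ has exactly $k+1$ roots in $(0,\infty)$.
\item There is exactly one sonic point $y_*$. It lies in $(0,2)$, and \eqref{hunterexp} holds there.
\item For some constant $C_k$, we have $\rt_k\leq C_k(1+y^2)^{-1}$ and $|\ut_k|\leq C_k$ on $[0,\infty)$.
\end{enumerate}
\end{thm}

The theorem is proved in Section \ref{matchingsec}. The only earlier proof known to us is the one in \cite{sandine}, which follows the matched asymptotic construction of Collot-Rapha\"el-Szeftel \cite{crs}. It inverts linearized operators in weighted spaces on two regions, computes the exterior oscillation from hypergeometric connection formulae, matches $C^1$ solutions, and then proves separately that they are analytic. The scheme is streamlined and extended to polytropic gases in \cite{sandine2}, with the same overall structure.

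From \cite{sandine} we keep the division into two regions, the unknown $y^2\rt$ and the two shooting parameters. None of the steps just listed is needed here. The only results we quote are textbook facts, chiefly existence, uniqueness, analyticity and continuous dependence for nonsingular ODEs. Unlike the matched expansions, our argument does not give rates for the shooting parameters as $k\to\infty$; such rates are not part of the theorem. As in \cite{sandine}, small values of $k$ are not treated.

\subsection{Comparison with a class of focusing semilinear wave equations}
\label{wavesec}
Bizo\'n-Maison-Wasserman \cite{bmw} constructed self-similar solutions of $\p_t^2\varphi-\Delta\varphi=\varphi^q$ in three dimensions, for odd $q\geq7$, by intersecting two curves in a phase plane. One curve comes from the origin and spirals around the singular static solution. The other comes from the light cone and passes through that solution. They control the spiral with a Lyapunov function and a polar angle, and we borrow this strategy from them. Shooting arguments for the analogous heat equation go back to Troy \cite{troy} and Lepin \cite{lepin}. For \eqref{profile}, the corresponding picture is already present in Hunter's numerical work, and its resemblance to \cite{bmw} is pointed out in \cite{sandine2}.

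Quasilinearity creates two difficulties which are absent from \cite{bmw}. The sonic point moves with the solution, and a solution issuing from the origin could become sonic before it reaches the matching radius. Our contribution is to show that, in suitable variables, the first is resolved by a single substitution and the second by Gr\"onwall's inequality.

\subsection{Outline of the proof}
\label{outlinesec}
We work in the plane of $p=y^2\rt$ and $m=y\rt(\ut+y)$, where the far-field solution is the point $(1,1)$. The matching takes place at a radius $y_0$ slightly smaller than $1$.

In Section \ref{extsec} we construct exterior solutions on $[y_0,\infty)$ with sonic point $1+\epsilon$. Their values at $y_0$ form a graph $m=g(p)$ through $(1,1)$. Because $y_0$ is close to $1$, they never meet the far-field density when $\epsilon\neq0$.

In Section \ref{intsec} we construct interior solutions on $[0,y_0]$ with $\rt(0)=\lambda^{-2}$. As $\lambda\to0$, their values at $y_0$ converge to $(1,1)$ and wind around it infinitely often. The winding angle also counts the intersections with the far-field density.

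In Section \ref{matchingsec} we apply the intermediate value theorem on each half-turn. Both families are analytic from the start, because both come from the same local lemma. The proof of that lemma is deferred to Section \ref{deferredsec}.

\section{Solving the profile equations on \texorpdfstring{$[y_0,\infty)$}{the exterior region}}
\label{extsec}

\subsection{The unknowns}
For $y>0$ and $\rt>0$ we set
\[
v=\ut+y,\qquad p=y^2\rt,\qquad m=y\rt v,\qquad\text{so that}\qquad pv=ym.
\]
The first row of \eqref{profile} says that $(pv)'=p$, or equivalently that $\ut'=-vp'/p$. The second row says that $p'/p+v\ut'+2(m-1)/y=0$. Hence \eqref{profile} is equivalent to
\begin{equation}
ym'=p-m,\qquad (1-v^2)\,yp'=2p(1-m),\qquad\text{where } v=\frac{ym}{p}.
\label{pm}
\end{equation}
This is a nonsingular analytic ODE for $(p,m)$ wherever $y>0$, $p>0$ and $v^2\neq1$. Where in addition $v>0$, we may eliminate $p=ym/v$ and obtain the equivalent system
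\begin{equation}
m'=m\Big(\frac1v-\frac1y\Big),\qquad v'=1+\frac{2v(m-1)}{y(1-v^2)}.
\label{mv}
\end{equation}

\subsection{Analytic solutions at a singular point}
The following lemma is a version with a parameter of the classical theorem of Briot and Bouquet \cite{briotbouquet}. A similar statement, \cite[Proposition 1]{bfm}, plays the same role in \cite{bmw}.

\begin{lem}
\label{locallem}
Let $X_0(\mu)\in\R^2$ be real analytic near $\mu=0$, and let $F(z,X,\mu)\in\R^2$ be real analytic near $(0,X_0(0),0)$. Suppose that $F(0,X_0(\mu),\mu)=0$ for all small $\mu$, and that the eigenvalues of $B:=\p_XF(0,X_0(0),0)$ have real part less than $1$. Then
\[
z\p_zX=F(z,X,\mu),\qquad X(0,\mu)=X_0(\mu)
\]
has a solution which is real analytic in $(z,\mu)$ near $(0,0)$. If $F(z,X_0(0),0)=0$ for all small $z$, then this solution satisfies $X(z,0)=X_0(0)$.
\end{lem}
The proof is given in Section \ref{deferredsec}.

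\subsection{The exterior family}
\begin{lem}
\label{extlem}
There exist $y_0\in(0,1)$, $\epsilon_0\in(0,1-y_0)$ and, for each $|\epsilon|<\epsilon_0$, a real analytic solution of \eqref{profile} on $[y_0,\infty)$ with $\rt>0$, such that $\epsilon=0$ gives the far-field solution and the following hold with $y_*=1+\epsilon$.
\begin{enumerate}
\item We have $0<v<1$ on $[y_0,y_*)$ and $v>1$ on $(y_*,\infty)$, and \eqref{hunterexp} holds at $y_*$.
\item The functions $p$ and $\ut$ are bounded.
\item If $\epsilon\neq0$, then $p-1$ has no zeroes in $[y_0,\infty)$.
\item As $\epsilon$ varies, the points $(p(y_0),m(y_0))$ fill out the graph $m=g(p)$ of a continuous function $g$, defined on an open interval $I\ni1$, with $g(1)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[wide,label=\arabic*)]
\item We first solve near the sonic point. Substitute
\[
y=y_*+z,\qquad m=1+zM,\qquad v=1+zV
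\]
into \eqref{mv}. A factor of $z$ cancels from the quotient $(m-1)/(1-v^2)$, leaving
\begin{equation}
z\p_zM=-M+m\Big(\frac1v-\frac1y\Big),\qquad
z\p_zV=-V+1-\frac{2v}{1+v}\cdot\frac{M}{yV}.
\label{sonicsystem}
\end{equation}
The right side is analytic in $(z,M,V,\epsilon)$ near $(0,0,1,0)$. At $z=0$ it equals
\[
\Big(-M+1-\frac1{y_*},\ -V+1-\frac{M}{y_*V}\Big),
\qquad\text{which vanishes at}\qquad
X_0(\epsilon)=\Big(1-\frac1{y_*},\frac1{y_*}\Big).
\]
Its Jacobian at $\epsilon=0$, $(M,V)=(0,1)$ is $B=\left(\begin{smallmatrix}-1&0\\-1&-1\end{smallmatrix}\right)$. Moreover, for $\epsilon=0$ and $(M,V)=(0,1)$ the right side of \eqref{sonicsystem} vanishes for all small $z$. Lemma \ref{locallem} therefore provides functions $m$, $v$ and $p=ym/v$ which are analytic in $(y,\epsilon)$ near $(1,0)$, with $p=m=1$ when $\epsilon=0$. They solve \eqref{pm} for $y\neq y_*$, and hence also at $y_*$ by continuity. At $y_*$ we have
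\[
m=v=1,\qquad m'=1-\frac1{y_*},\qquad v'=\frac1{y_*}.
\]
Since $\rt=m/(yv)$ and $\ut=v-y$, this is exactly \eqref{hunterexp}.

\item We next choose $y_0$. We have $p(1+\epsilon,\epsilon)=1+\epsilon$ and $p(y,0)=1$, so $\p_\epsilon p(1,0)=1$. Fix $\delta\in(0,1)$ so small that the solution is defined, with
\[
m>0,\qquad v>0,\qquad V>0,\qquad \p_\epsilon p>0,
\]
on the square $|y-1|\leq\delta$, $|\epsilon|\leq\delta$. Set $y_0=1-\delta$, and let $\epsilon_0\in(0,\delta)$ be arbitrary for now. Since $v-1=(y-y_*)V$, the inequalities in (a) hold on $[y_0,1+\delta]$. Since $\p_\epsilon p>0$, the function $p-1$ has the sign of $\epsilon$ on this interval. For the same reason $\epsilon\mapsto p(y_0,\epsilon)$ maps $(-\epsilon_0,\epsilon_0)$ homeomorphically onto an open interval $I\ni 1$, which gives (d).

\item We now continue the solution to infinity. Let $s=1/y$ and $\omega=v/y=1+s\ut$, so that $m=p\omega$. By \eqref{pm} and $\ut'=-vp'/p$, the equations take the form
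\[
\frac{dp}{ds}=\frac{2sp(1-p\omega)}{\omega^2-s^2},\qquad
\frac{d\ut}{ds}=\frac{2\omega(p\omega-1)}{\omega^2-s^2}.
\]
This system is nonsingular and analytic on the open set $\{(s,p,\ut):p>0,\ \omega>|s|\}$. The solution for $\epsilon=0$ is $(p,\ut)=(1,0)$, and it lies in that set on the compact interval $0\leq s\leq(1+\delta)^{-1}$. By continuous dependence on the data at $s=(1+\delta)^{-1}$, the solutions with $|\epsilon|<\epsilon_0$ also exist and lie in that set on the whole interval, once $\epsilon_0$ is small. This proves (b). It also completes (a), since $\omega>s$ means $v>1$.

\item It remains to prove (c) for $y>y_*$. In that region $v>1$, and \eqref{pm} gives
\[
\big(y(p-1)(m-1)\big)'=(p-1)^2+\frac{2p}{v^2-1}(m-1)^2\geq(p-1)^2.
\]
At $y_*$ we have $m=1$ and $p-1=\epsilon\neq0$. Hence $y(p-1)(m-1)>0$ for all $y>y_*$, and in particular $p\neq1$.\qedhere
\end{enumerate}
\end{proof}

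\section{Solving the profile equations on \texorpdfstring{$[0,y_0]$}{the interior region}}
\label{intsec}
In this section $y_0$ may be any fixed number in $(0,1)$.

\subsection{Rescaling and the isothermal sphere}
For $\lambda>0$ we now let $z=y/\lambda$. Then \eqref{pm} becomes
\begin{equation}
z\p_zm=p-m,\qquad z\p_zp=\frac{2p(1-m)}{1-v^2},\qquad\text{where } v=\frac{\lambda zm}{p}.
\label{scaled}
\end{equation}
We consider this system in the \emph{subsonic region} $\{z>0,\ p>0,\ |v|<1\}$. There it is nonsingular and depends analytically on $\lambda$, including at $\lambda=0$.

To solve from the origin, we substitute $m=z^2M$ and $v=\lambda zV$ into \eqref{mv}, which gives
\[
z\p_zM=M\Big(\frac1V-3\Big),\qquad
z\p_zV=1-V+\frac{2V(z^2M-1)}{1-\lambda^2z^2V^2}.
\]
At $z=0$ the right side is $(M(V^{-1}-3),\,1-3V)$. This vanishes at $X_0=(\frac13,\frac13)$, where its Jacobian is $B=\left(\begin{smallmatrix}0&-3\\0&-3\end{smallmatrix}\right)$. Lemma \ref{locallem} gives a solution $(M,V)$ which is analytic in $(z,\lambda)$ near $(0,0)$ and equals $X_0$ at $z=0$. Thus, for some $z_1,\lambda_1>0$,
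\[
(p,m)=(z^2M/V,\ z^2M)
\]
is a subsonic solution of \eqref{scaled} on $(0,z_1]$ whenever $0\leq\lambda\leq\lambda_1$ (the case $\lambda=0$ follows by continuity). For $\lambda>0$ the corresponding functions
\begin{equation}
\rt=\frac{M}{\lambda^2V},\qquad \ut=y(V-1)
\label{atorigin}
\end{equation}
are analytic at $y=0$, and satisfy $\rt(0)=\lambda^{-2}$ and \eqref{origin}.

We continue each of these solutions for as long as it exists in the subsonic region, and call the result the \emph{interior solution} with parameter $\lambda$. By continuous dependence, the set of $(z,\lambda)$ at which it is defined is relatively open in $[0,\infty)\times[0,\lambda_1]$, and $(p,m)$ is continuous on that set.

On the half-plane $p>0$ we define
\[
H(p,m)=p-1-\log p+(m-1)^2.
\]
This function is nonnegative and has compact sublevel sets. It vanishes only at $(1,1)$, where its Hessian is positive definite. Along solutions of \eqref{scaled},
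\begin{equation}
\begin{split}
z\p_zH&=\frac{2(p-1)(1-m)}{1-v^2}+2(m-1)(p-m)\\
&=-2(m-1)^2-\frac{2v^2}{1-v^2}(p-1)(m-1).
\end{split}
\label{lyapunov}
\end{equation}
For $\lambda=0$, the system \eqref{scaled} describes the static isothermal sphere, and the next lemma is classical (see \cite{chandrasekhar}).

\begin{lem}
\label{spherelem}
The interior solution with $\lambda=0$ exists for all $z>0$, and $H\to0$ as $z\to\infty$.
\end{lem}
\begin{proof}
Here $v=0$, so \eqref{scaled} is autonomous in $\log z$, and $H$ is nonincreasing by \eqref{lyapunov}. The forward orbit therefore stays in a compact subset of $\{p>0\}$ and is global. Its limit set is invariant and $H$ is constant on it. By \eqref{lyapunov} we have $m=1$ on the limit set, and then $p=1$ there by the first equation of \eqref{scaled}.
\end{proof}

\subsection{Trapping near the far-field solution}
From now on we regard the interior solutions with $\lambda>0$ as functions of $y$.

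\begin{lem}
\label{traplem}
There exist $R,\lambda_0>0$ with $\lambda_0R<y_0$ such that, for $0<\lambda\leq\lambda_0$, the interior solution is defined on $[0,y_0]$ and satisfies $p\geq\frac12$ on $[\lambda R,y_0]$. Moreover, $(p(y_0),m(y_0))\to(1,1)$ as $\lambda\to0$.
\end{lem}
\begin{proof}
Since $y_0<1$, we can choose $h>0$ so that $p\geq\frac12$ and $y_0|m|<p$ on the compact set $K=\{H\leq h\}$. There is then a constant $c<1$ such that $|v|\leq cy/y_0\leq c$ whenever $(p,m)\in K$ and $0<y\leq y_0$. On $K$ the quotient $|(p-1)(m-1)|/H$ is bounded, because the minimum of $H$ is nondegenerate. As $z\p_z=y\p_y$, it follows from \eqref{lyapunov} that
\begin{equation}
\frac{dH}{dy}\leq\frac{2v^2}{y(1-v^2)}|(p-1)(m-1)|\leq CH
\qquad\text{if }(p,m)\in K,\ 0<y\leq y_0,
\label{gronwall}
\end{equation}
with $C>0$ independent of $\lambda$.

Let $0<\eta<e^{-C}h$. By Lemma \ref{spherelem} there is an $R_\eta>0$ such that the solution with $\lambda=0$ has $H<\eta$ at $z=R_\eta$. By continuity, for all sufficiently small $\lambda>0$ the interior solution reaches $y=\lambda R_\eta<y_0$ and has $H<\eta$ there. From that point on, \eqref{gronwall} gives $H\leq e^C\eta<h$ for as long as $(p,m)\in K$ and $y\leq y_0$. So the solution cannot leave $K$ before $y_0$. It cannot cease to exist either, since $[\lambda R_\eta,y_0]\times K$ is a compact subset of the subsonic region.

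Any one choice of $\eta$ now provides $R$ and $\lambda_0$. We have also shown that $H\leq e^C\eta$ at $y_0$ for all small $\lambda$. Since $\eta$ can be taken arbitrarily small, the limit follows.
\end{proof}

\subsection{The winding angle}
We write $\theta_j=(j+\frac12)\pi$ for $j\in\Z$.

\begin{lem}
\label{anglelem}
There is a continuous function $\Theta\colon(0,\lambda_0]\to\R$ with the following properties.
\begin{enumerate}
\item At $y=y_0$, the vector $(1-p,1-m)$ is a positive multiple of $(\cos\Theta(\lambda),\sin\Theta(\lambda))$.
\item If $k\geq0$ and $\theta_k<\Theta(\lambda)<\theta_{k+1}$, then $p-1$ has exactly $k+1$ zeroes in $(0,y_0]$.
\item We have $\Theta(\lambda)\to\infty$ as $\lambda\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a=1-p$ and $b=1-m$, so that $(a,b)=(1,1)$ at $y=0$. The constant $(p,m)=(1,1)$ is a subsonic solution on $(0,y_0]$, and by uniqueness an interior solution never meets it. Thus $(a,b)$ is continuous and nowhere zero on the rectangle of all $(y,\lambda)\in[0,y_0]\times(0,\lambda_0]$. We may therefore write
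\[
(a,b)=r(\cos\theta,\sin\theta),\qquad r>0,\qquad \theta(0,\lambda)=\frac\pi4,
\]
with $\theta$ continuous on the rectangle. We set $\Theta(\lambda)=\theta(y_0,\lambda)$, which gives (a).

By \eqref{pm} we have $ya'=-2pb/(1-v^2)$ and $yb'=a-b$. Hence, wherever $p\geq\frac12$,
\begin{equation}
y\theta'=\frac{1}{r^2}\Big(a^2-ab+\frac{2p}{1-v^2}b^2\Big)\geq\frac{a^2-ab+b^2}{a^2+b^2}\geq\frac12.
\label{rotation}
\end{equation}
The zeroes of $p-1$ are exactly the points at which $\theta$ equals some $\theta_j$, and \eqref{rotation} applies at each of them. So $\theta$ crosses each level $\theta_j$ only upwards, and attains it at most once. Since $\theta$ starts in $(\theta_{-1},\theta_0)$, the levels attained in case (b) are precisely $\theta_0,\dots,\theta_k$. This proves (b), and shows also that $\theta>\theta_{-1}=-\frac\pi2$ everywhere. Finally, Lemma \ref{traplem} allows us to integrate \eqref{rotation} over $[\lambda R,y_0]$. We obtain
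\[
\Theta(\lambda)\geq-\frac\pi2+\frac12\log\frac{y_0}{\lambda R},
\]
which proves (c).
\end{proof}

\section{Proof of the theorem}
\label{matchingsec}
\begin{proof}[Proof of Theorem \ref{mainthm}]
\begin{enumerate}[wide,label=\arabic*)]
\item We take $y_0$, $I$ and $g$ from Lemma \ref{extlem}, and apply Section \ref{intsec} with this $y_0$. Let $(p_\lambda,m_\lambda)$ denote the value at $y_0$ of the interior solution. By Lemma \ref{traplem} we may decrease $\lambda_0$ so that $p_\lambda\in I$ for all $\lambda\in(0,\lambda_0]$. The matching function
\[
\calG(\lambda)=m_\lambda-g(p_\lambda)
\]
is then continuous on $(0,\lambda_0]$. If $\Theta(\lambda)=\theta_j$, then Lemma \ref{anglelem}(a) shows that $p_\lambda=1$, and that $\calG(\lambda)=m_\lambda-1$ is nonzero with sign $(-1)^{j+1}$.

\item Choose $N\geq0$ with $\theta_N>\Theta(\lambda_0)$, and let $k\geq N$. By Lemma \ref{anglelem}(c) and continuity, there is a largest $\lambda_-\in(0,\lambda_0)$ with $\Theta(\lambda_-)=\theta_{k+1}$, and then a smallest $\lambda_+\in(\lambda_-,\lambda_0)$ with $\Theta(\lambda_+)=\theta_k$. On $(\lambda_-,\lambda_+)$ we have $\theta_k<\Theta<\theta_{k+1}$. By the first step $\calG(\lambda_-)$ and $\calG(\lambda_+)$ have opposite signs. So there is a $\lambda$, which we now fix, such that
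\[
\calG(\lambda)=0,\qquad \theta_k<\Theta(\lambda)<\theta_{k+1}.
\]

\item By Lemma \ref{extlem}(d), some exterior solution takes the value $(p_\lambda,m_\lambda)$ at $y_0$. Its parameter $\epsilon$ is nonzero, because $\cos\Theta(\lambda)\neq0$ and hence $p_\lambda\neq1$. We define $(\rt_k,\ut_k)$ to be the interior solution on $[0,y_0]$ and this exterior solution on $[y_0,\infty)$. Since $|v(y_0)|<1$, the system \eqref{pm} is nonsingular at the junction, so the two pieces form a single analytic solution there. Together with \eqref{atorigin} and Lemma \ref{extlem}, this shows that $(\rt_k,\ut_k)$ is analytic on $[0,\infty)$ and satisfies (a).

\item The roots of $\rt_k=y^{-2}$ are the zeroes of $p-1$. There are $k+1$ of them in $(0,y_0]$ by Lemma \ref{anglelem}(b), and none in $[y_0,\infty)$ by Lemma \ref{extlem}(c). This is (b). On $[0,y_0]$ we have $|v|<1$, so Lemma \ref{extlem}(a) gives (c), with $y_*=1+\epsilon\in(0,2)$. Finally, (d) follows from continuity on $[0,y_0]$ and from Lemma \ref{extlem}(b).\qedhere
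\end{enumerate}
\end{proof}

\section{Deferred proof from Section \ref{extsec}}
\label{deferredsec}
\begin{proof}[Proof of Lemma \ref{locallem}]
After subtracting $X_0(\mu)$ from the unknown, we may assume that $X_0=0$. We extend $F$ holomorphically to a complex neighborhood of the origin and set $G=F-BX$. Then $G(0,0,\mu)=0$ and $\p_XG(0,0,0)=0$, and the equation to be solved is
\[
(z\p_z-B)X=G(z,X,\mu).
\]
Write $\tau^{-B}=\exp(-B\log\tau)$. By the eigenvalue assumption there is a $\beta<1$ such that $\|\tau^{-B}\|=O(\tau^{-\beta})$ on $(0,1]$, so $\kappa:=\int_0^1\|\tau^{-B}\|\,d\tau$ is finite. We choose $r>0$, and then $\delta\in(0,r]$, so that
\begin{equation}
\|\p_XG\|\leq\frac1{2\kappa}\quad\text{for }|z|,|X|,|\mu|\leq r,\qquad
|G(z,0,\mu)|\leq\frac r{2\kappa}\quad\text{for }|z|,|\mu|\leq\delta.
\label{smallness}
\end{equation}

Let $\mathcal{X}$ be the Banach space of bounded holomorphic maps $f\colon\{|z|,|\mu|<\delta\}\to\C^2$ which vanish at $z=0$, with the supremum norm. For $f\in\mathcal{X}$ and $0<\tau\leq1$, the Schwarz lemma gives $|f(\tau z,\mu)|\leq\tau\|f\|$. Hence
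\[
Tf(z,\mu)=\int_0^1\tau^{-B}f(\tau z,\mu)\,\frac{d\tau}{\tau}
\]
defines an operator on $\mathcal{X}$ of norm at most $\kappa$. Integrating by parts, we find
\[
z\p_zTf=\int_0^1\tau^{-B}\p_\tau\big(f(\tau z,\mu)\big)\,d\tau=f+BTf,
\]
where the boundary term at $\tau=0$ vanishes because $\beta<1$.

If $X\in\mathcal{X}$ and $\|X\|\leq r$, then $G(z,X(z,\mu),\mu)$ belongs to $\mathcal{X}$, and it has norm at most $r/\kappa$ by \eqref{smallness}. So $X\mapsto T(G(z,X,\mu))$ maps the ball $\|X\|\leq r$ into itself. By \eqref{smallness} again, it is a contraction with constant $\frac12$. Its fixed point solves the equation and is the limit of the iterates starting from $X=0$. These iterates are real for real $(z,\mu)$, and they vanish at $\mu=0$ if $F(z,0,0)$ vanishes identically. Both properties pass to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bmw} P.~Bizo\'n, D.~Maison and A.~Wasserman, \emph{Self-similar solutions of semilinear wave equations with a focusing nonlinearity}, Nonlinearity \textbf{20} (2007). arXiv:math/0702156.

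\bibitem{bfm} P.~Breitenlohner, P.~Forg\'acs and D.~Maison, \emph{Static spherically symmetric solutions of the Einstein-Yang-Mills equations}, Comm. Math. Phys. \textbf{163} (1994).

\bibitem{briotbouquet} C.~Briot and J.-C.~Bouquet, \emph{Recherches sur les propri\'et\'es des fonctions d\'efinies par des \'equations diff\'erentielles}, J. \'Ecole Polytechnique, cahier 36 (1856).

\bibitem{chandrasekhar} S.~Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{crs} C.~Collot, P.~Rapha\"el and J.~Szeftel, \emph{On the stability of type I blow up for the energy super critical heat equation}, Mem. Amer. Math. Soc. \textbf{260} (2019), no.~1255.

\bibitem{ghj} Y.~Guo, M.~Had\v{z}i\'c and J.~Jang, \emph{Larson-Penston self-similar gravitational collapse}, Comm. Math. Phys. \textbf{386} (2021).

\bibitem{ghjs} Y.~Guo, M.~Had\v{z}i\'c, J.~Jang and M.~Schrecker, \emph{Nonlinear stability of the Larson-Penston collapse}, 2025. arXiv:2509.12435.

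\bibitem{hunter} C.~Hunter, \emph{The collapse of unstable isothermal spheres}, Astrophys. J. \textbf{218} (1977).

\bibitem{larson} R.~B.~Larson, \emph{Numerical calculations of the dynamics of a collapsing proto-star}, Mon. Not. R. Astron. Soc. \textbf{145} (1969).

\bibitem{lepin} L.~A.~Lepin, \emph{Self-similar solutions of a semilinear heat equation}, Mat. Model. \textbf{2} (1990).

\bibitem{maedaharada} H.~Maeda and T.~Harada, \emph{Critical phenomena in Newtonian gravity}, Phys. Rev. D \textbf{64} (2001), 124024.

\bibitem{penston} M.~V.~Penston, \emph{Dynamics of self-gravitating gaseous spheres III: Analytical results in the free-fall of isothermal cases}, Mon. Not. R. Astron. Soc. \textbf{144} (1969).

\bibitem{sandine} E.~Sandine, \emph{Hunter self-similar implosion profiles for the gravitational Euler-Poisson system}, 2023. arXiv:2310.18870.

\bibitem{sandine2} E.~Sandine, \emph{Hunter-type implosion profiles for energy-supercritical polytropic equations of state}, 2025. arXiv:2508.05817.

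\bibitem{troy} W.~C.~Troy, \emph{The existence of bounded solutions of a semilinear heat equation}, SIAM J. Math. Anal. \textbf{18} (1987).

\end{thebibliography}
\end{document}
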